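# A short proof of the large deviation principle for the empirical measure of the zig-zag process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bierkens, Nyquist and Schlottke proved the Donsker–Varadhan large deviation principle for two classes of Feller processes, and deduced it for the zig-zag process on the circle and on the line. We give an elementary proof of all four theorems, with weaker hypotheses in the non-compact case. For the main lower bound we insert one explicit family of test functions into the definition of the rate function and average the resulting inequality over a box.

## 1. Results

### Setting

Let $E$ be a Polish space. Let $Y$ be a Markov process on $E$ with càdlàg paths, laws $\mathbb P_y$ and transition probabilities $P_t(y,\cdot)$. Assume that its semigroup $S_t$ maps $C_b(E)$ into itself.

Conventions for the generator on $C_b(E)$ vary. We allow any operator $L:\mathcal D(L)\subset C_b(E)\to C_b(E)$ with the following two properties.

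- **(G1)** If $u\in C_b(E)$ and $(S_tu-u)/t\to g$ uniformly as $t\downarrow0$, then $u\in\mathcal D(L)$ and $Lu=g$.
- **(G2)** If $u\in \mathcal D(L)$, then $u(Y_t)-\int_0^tLu(Y_s)\,ds$ is a martingale under every $\mathbb P_y$.

The strong, weak and martingale generators all qualify. Write $\mu(f)=\int f\,d\mu$ and $\mathcal D^{++}=\{u\in\mathcal D(L):\inf u>0\}$. Give the space $\mathcal P(E)$ of probability measures the weak topology, and put
$$
\eta_t=\frac1t\int_0^t\delta_{Y_s}\,ds,\qquad I(\mu)=-\inf_{u\in\mathcal D^{++}}\int\frac{Lu}{u}\,d\mu .
$$
We say that *the LDP holds* for an initial law $\nu$ if $I$ has compact sublevel sets and, for all open $G$ and closed $F$ in $\mathcal P(E)$,
$$
\liminf_{t\to\infty}\frac1t\log\mathbb P_\nu(\eta_t\in G)\ge-\inf_GI,\qquad
\limsup_{t\to\infty}\frac1t\log\mathbb P_\nu(\eta_t\in F)\le-\inf_FI .
$$

Consider three conditions.

- **(Ly)** There are a continuous $W\ge1$ and a function $\Psi:E\to\mathbb R$, with all sets $\{\Psi\ge a\}$ compact, such that $W(Y_t)-\int_0^t(\Psi W)(Y_s)\,ds$ is a local martingale under every $\mathbb P_y$. That is, $\Psi=BW/W$ for the extended generator $B$.
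- **(Mix)** For all $y,y'\in E$ there are $\tau,M<\infty$ and probability measures $\rho,\rho'$ on $[0,\tau]$ such that $\int P_s(y',\cdot)\,\rho'(ds)\le M\int P_s(y,\cdot)\,\rho(ds)$.
- **(Eig)** For every $V\in C_b(E)$ there are $u\in\mathcal D^{++}$ and $\beta\in\mathbb R$ with $Lu+Vu=\beta u$.

If $E$ is compact, (Ly) holds with $W=1$ and $\Psi=0$.

**Theorem 1.** *Assume (Ly), and either (Mix) or (Eig). Then the LDP holds for every initial law $\nu$ with $\nu(W)<\infty$.*

The *zig-zag process* lives on $\mathbb T\times\{\pm1\}$ or $\mathbb R\times\{\pm1\}$. Its position $x$ moves with velocity $v$, and $v$ changes sign at rate
$$
\lambda(x,v)=\max(0,vU'(x))+\gamma(x),
$$
where $U\in C^1$ and $\gamma\ge0$ is continuous.

**Theorem 2.** *The LDP holds for the zig-zag process, for every compactly supported initial law, in each of these cases:*

1. *on the circle, if $\lambda\not\equiv0$;*
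2. *on the line, if $U'(x)\to\pm\infty$ and $\gamma(x)/U'(x)\to0$ as $x\to\pm\infty$.*

### Previous results

The LDP for empirical measures is due to Donsker and Varadhan [5]. They assumed transition densities, which the zig-zag process does not have. Later lower bounds under irreducibility assumptions use process-level entropy [8, 9] or regeneration [10]. Subadditivity gives another route; see [3] for a recent version.

Bierkens, Nyquist and Schlottke [1] proved the following four theorems, numbered as in the arXiv version.

- **Theorem 3.1** assumes that $E$ is compact and that their (A.3), which is (Eig), holds. It is contained in Theorem 1.
- **Theorem 3.2** assumes two Lyapunov functions $g_1,g_2$ (A.4), a mixing condition for all pairs of compactly supported laws (A.5), and a compactly supported initial law. Their (A.4) gives (Ly) with $W=e^{g_1}$, and (Mix) is (A.5) for point masses only. So it too is contained in Theorem 1.
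- **Theorem 3.3** is Theorem 2(1) for $U\in C^2$. The condition $\lambda\not\equiv0$ is implicit there, and it is necessary (see the end of Section 4).
- **Theorem 3.4** is Theorem 2(2) under extra assumptions: $U\in C^3$, bounded $\gamma$, $U'/U\to0$, $U''/U'\to0$, and the existence of an auxiliary potential of intermediate growth.

Their proof rests on the Hamilton–Jacobi theory of Feng and Kurtz [6, Theorem 12.7]. It also uses the Krein–Rutman theorem, Sion's minimax theorem, and reachability and minorisation theorems for the zig-zag process.

The recent preprint [11] gives a control-theoretic proof for the one-dimensional zig-zag process. It verifies the conditions of an abstract LDP whose rate function is in control form, and then identifies that function with $I$. (This description is based on excerpts of [11].)

### What is new

The contribution is the proof of the lower bound, especially the averaging argument of Section 3.2, which to my knowledge is new. It works directly from the definition of $I(\mu)$, for an arbitrary $\mu$. It needs no change of measure, ergodic theorem, minimax theorem, subadditivity or approximation of $\mu$, and there is no second rate function to identify.

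The argument compares only two starting points at a time. For the zig-zag process it is therefore enough to observe that every point can be hit. The tightness assumption (A.2) of [1], the second Lyapunov function and the extra conditions on $U$ are not needed.

The upper bound and Lemma 3 are classical arguments from [5], included in full. Adjoining an additive functional as an extra coordinate is also standard [6, 10]. Section 3.3 is needed only for the case (Eig), and is not used for Theorem 2. The explicit evaluation of $I$ in [1, Section 3.3] is a separate calculation, which we do not revisit.

## 2. The upper bound

Let $(u,\psi)$ be either $(W,\Psi)$, or $(u,Lu/u)$ with $u\in\mathcal D^{++}$. Integration by parts shows that
$$
u(Y_t)\exp\Big(-\int_0^t\psi(Y_s)\,ds\Big) \tag{1}
$$
is a positive local martingale, hence a supermartingale. For $u\in\mathcal D^{++}$ it is bounded on bounded time intervals, hence a martingale. By Markov's inequality,
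$$
\mathbb P_\nu\big(\eta_t(-\psi)>a\big)\le\frac{\nu(u)}{\inf u}\,e^{-at}\qquad(a\in\mathbb R). \tag{2}
$$

The function $-\Psi$ has compact sublevel sets, so it is lower semicontinuous and bounded below. Thus $K_a=\{\mu:\mu(-\Psi)\le a\}$ is closed and tight, hence compact.

Let $F$ be closed and $a<\inf_FI$. The open sets $\{\mu:\mu(-Lu/u)>a\}$, $u\in\mathcal D^{++}$, cover $F$. So finitely many of them, together with $K_a^c$, cover $F$. By (2), $\mathbb P_\nu(\eta_t\in F)\le Ce^{-at}$ with $C$ independent of $t$. This proves the upper bound.

Compactness of the sublevel sets will follow from the lower bound. Applied to the open set $K_a^c$ and combined with (2), that bound gives $I\ge a$ outside $K_a$. Also $I$ is lower semicontinuous, as a supremum of continuous functions. Hence $\{I\le a-1\}$ is a closed subset of $K_a$.

## 3. The lower bound

This section does not use (Ly), and $\nu$ is arbitrary.

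### 3.1. Preliminaries

Fix an open set $G$ and $\mu\in G$ with $I(\mu)<\infty$. By centring and scaling the functions that define a basic neighbourhood of $\mu$, we find $d\ge1$ and $b\in C_b(E;\mathbb R^d)$ such that
$$
\mu(b)=0,\qquad \{\mu':|\mu'(b)|<I(\mu)+1\}\subset G .
$$
Put $c=\sup|b|$ and $Z_t=\int_0^tb(Y_s)\,ds=t\,\eta_t(b)$. Then
$$
\mathbb E_\nu e^{-|Z_t|}\le\mathbb P_\nu(\eta_t\in G)+e^{-t(I(\mu)+1)} .
$$
It therefore suffices to prove that
$$
\liminf_{t\to\infty}\frac1t\log\mathbb E_{y_0}e^{-|Z_t|}\ge-I(\mu)\qquad\text{for every }y_0\in E. \tag{$*$}
$$
Indeed, $t^{-1}\log\mathbb E_{y_0}e^{-|Z_t|}\ge-c$, so Jensen's inequality and Fatou's lemma carry $(*)$ from point masses to $\nu$.

The next lemma allows test functions outside $\mathcal D(L)$. Compare [5, Part I, Lemma 3.1] and [9, Lemma 2.15].

**Lemma 3.** *Let $f$ be bounded and Borel with $\inf f>0$. If $(S_sf-f)/s\to g$ boundedly and pointwise as $s\downarrow0$, then $\mu(g/f)\ge-I(\mu)$.*

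*Proof.* We show that every bounded Borel $f$ with $\inf f>0$ satisfies
$$
\mu(\log S_sf)-\mu(\log f)\ge-sI(\mu). \tag{3}
$$
Dividing by $s$ and letting $s\downarrow0$ then proves the lemma.

First let $f$ be continuous, and set $A_\varepsilon f=\varepsilon^{-1}\int_0^\varepsilon S_rf\,dr\in C_b(E)$. The map $r\mapsto S_rA_\varepsilon f$ is Lipschitz in the supremum norm. Hence
$$
u_t:=S_tA_\varepsilon^2f=\varepsilon^{-1}\int_t^{t+\varepsilon}S_rA_\varepsilon f\,dr
$$
is $C^1$ in $t$ in that norm. By (G1), $u_t\in\mathcal D^{++}$ and
$$
\tfrac{d}{dt}\,\mu(\log u_t)=\mu(Lu_t/u_t)\ge-I(\mu).
$$
This gives (3) for $A_\varepsilon^2f$. As $\varepsilon\downarrow0$, right-continuity of paths gives $A_\varepsilon^2f\to f$ pointwise, with values in $[\inf f,\sup f]$. So (3) holds for $f$.

For Borel $f$, approximate in $L^1(\mu+\mu S_s)$ by continuous functions with values in $[\inf f,\sup f]$. ∎

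### 3.2. Proof of $(*)$ under (Mix)

For $t\ge0$, $z\in\mathbb R^d$ and $y\in E$, define
$$
\Phi(z)=e^{-\sqrt{1+|z|^2}},\qquad h(t,z,y)=\mathbb E_y\,\Phi(z+Z_t),\qquad H=\log h .
$$
The function $\log\Phi$ is $1$-Lipschitz and $Z_t$ is $c$-Lipschitz in $t$. Hence $H$ is $1$-Lipschitz in $z$ and $c$-Lipschitz in $t$, and $e^{-ct}\Phi(z)\le h\le1$. Writing $\partial_t$ for the right derivative, dominated convergence gives
$$
\nabla_zh=\mathbb E_y\nabla\Phi(z+Z_t),\qquad \partial_th=\mathbb E_y\big[b(Y_t)\cdot\nabla\Phi(z+Z_t)\big].
$$
Let $S_s$ act on the variable $y$. By the Markov property,
$$
S_sh(t,z,y)=\mathbb E_y\,\Phi(z+Z_{t+s}-Z_s),\qquad\text{where }|(Z_{t+s}-Z_s)-Z_t|\le2cs. \tag{4}
$$

**Step 1: use $h$ as a test function.** The right derivative of $Z_{t+s}-Z_s$ at $s=0$ is $b(Y_t)-b(Y_0)$. So by (4),
$$
(S_sh-h)/s\to\partial_th-b(y)\cdot\nabla_zh
$$
boundedly and pointwise. Lemma 3 gives
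$$
\int\big[\partial_tH(t,z,y)-b(y)\cdot\nabla_zH(t,z,y)\big]\,\mu(dy)\ge-I(\mu)\qquad\text{for all }t,z. \tag{5}
$$
If $H$ did not depend on $y$, the second term would vanish because $\mu(b)=0$, and $(*)$ would follow by integrating in $t$. The next two steps show that the dependence on $y$ averages out.

**Step 2: changing $y$ changes $H$ by a bounded function.** By (4), $e^{-2cs}h\le S_sh\le e^{2cs}h$. Thus (Mix) gives, for all $t$ and $z$,
$$
e^{-2c\tau}h(t,z,y')\le\int S_sh(t,z,y')\,\rho'(ds)\le M\int S_sh(t,z,y)\,\rho(ds)\le Me^{2c\tau}h(t,z,y).
$$
Applying this to $y$ and $y_0$ in both orders, we get
$$
C(y):=\sup_{t,z}|H(t,z,y)-H(t,z,y_0)|<\infty\qquad\text{for every }y. \tag{6}
$$

**Step 3: average over a box.** Let $\alpha_T(y)$ and $p_T(y)$ be the averages of $\partial_tH$ and $\nabla_zH$ over $(t,z)\in[0,T]\times[0,\sqrt T]^d$. Then $|\alpha_T|\le c$ and $|p_T|\le1$. Integrating each partial derivative in its own variable and using (6), we obtain
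$$
|\alpha_T(y)-\alpha_T(y_0)|\le\frac{2C(y)}{T},\qquad |p_T(y)-p_T(y_0)|\le\frac{2\sqrt d\,C(y)}{\sqrt T}.
$$
So these differences are uniformly bounded and tend to $0$ for each $y$ as $T\to\infty$. Average (5) over the box and apply dominated convergence:
$$
-I(\mu)\le\int(\alpha_T-b\cdot p_T)\,d\mu=\alpha_T(y_0)-\mu(b)\cdot p_T(y_0)+o(1)=\alpha_T(y_0)+o(1).
$$
Finally, $\alpha_T(y_0)$ is the average of $[H(T,z,y_0)-H(0,z,y_0)]/T$ over $z\in[0,\sqrt T]^d$. Since $H$ is $1$-Lipschitz in $z$ and $\Phi(z)\le e^{-|z|}$,
$$
\alpha_T(y_0)=\frac{H(T,0,y_0)}T+O(T^{-1/2})\le\frac1T\log\mathbb E_{y_0}e^{-|Z_T|}+O(T^{-1/2}).
$$
This proves $(*)$. ∎

### 3.3. Proof of $(*)$ under (Eig)

We use a potential-function argument in the spirit of Blackwell's approachability theorem [2].

For $p\in\mathbb R^d$, apply (Eig) to $V=p\cdot b$. Integrating $Lu/u+p\cdot b=\beta$ against $\mu$ gives $\beta\ge-I(\mu)$. The martingale (1) is $u(Y_t)e^{p\cdot Z_t-\beta t}$, so
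$$
\mathbb E_ye^{p\cdot Z_t}\ge\frac{\inf u}{\sup u}\,e^{-tI(\mu)}\qquad\text{for all }y,t.
$$
Fix $\varepsilon>0$. The function $t^{-1}\log\mathbb E_ye^{p\cdot Z_t}$ is $c$-Lipschitz in $p$. Applying the last bound on a sufficiently fine finite net of the unit ball, we find $\tau>0$ such that
$$
\mathbb E_ye^{p\cdot Z_\tau}\ge e^{-\tau(I(\mu)+\varepsilon)}\qquad\text{for all }y\in E,\ |p|\le1. \tag{7}
$$

Choose $R>c^2\tau/\varepsilon$ and put $\varphi(z)=\sqrt{R^2+|z|^2}$. Then $|\nabla\varphi|\le1$, and concavity of the square root gives
$$
\varphi(z+w)\le\varphi(z)+\nabla\varphi(z)\cdot w+\frac{|w|^2}{2R}.
$$
Take $w=Z_\tau$, so that the last term is at most $\varepsilon\tau$, and use (7) with $p=-\nabla\varphi(z)$:
$$
\mathbb E_ye^{-\varphi(z+Z_\tau)}\ge e^{-\varphi(z)}\,e^{-\tau(I(\mu)+2\varepsilon)}\qquad\text{for all }y,z.
$$
Iterating by the Markov property,
$$
\mathbb E_ye^{-|Z_{n\tau}|}\ge\mathbb E_ye^{-\varphi(Z_{n\tau})}\ge e^{-R-n\tau(I(\mu)+2\varepsilon)}.
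$$
We have $|Z_t-Z_{n\tau}|\le c\tau$ for $n=\lfloor t/\tau\rfloor$, and $\varepsilon$ is arbitrary, so $(*)$ follows. This completes the proof of Theorem 1. ∎

## 4. The zig-zag process: proof of Theorem 2

We use two basic facts about piecewise deterministic processes [4, Theorems 25.5 and 26.14]. The process is strong Markov. For $f$ of class $C^1$ in $x$, the process $f(Y_t)-\int_0^tBf(Y_s)\,ds$ is a local martingale, where
$$
Bf(x,v)=v\,\partial_xf(x,v)+\lambda(x,v)\,[f(x,-v)-f(x,v)].
$$
The non-explosion and integrability conditions behind these facts hold because, up to time $t$, the position stays within distance $t$ of its starting point.

**Feller property and generator.** Start from $y$, and let $(y_s)$ be the path that switches at the times $t_1<\dots<t_n$. By the definition of the process, the probability of exactly $n$ switches in $[0,t]$, at these times, is
$$
\prod_{i=1}^n\lambda(y_{t_i-})\,\exp\Big(-\int_0^t\lambda(y_s)\,ds\Big)\,dt_1\cdots dt_n. \tag{8}
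$$
For $f\in C_b(E)$ this expresses $S_tf(y)$ as a series. Its $n$th term is continuous in $y$ and bounded by $\|f\|_\infty(Ct)^n/n!$, locally uniformly in $(t,y)$. So $S_tf$ is continuous. The terms $n=0,1$ give
$$
S_tf(x,v)=f(x+vt,v)+t\lambda(x,v)\,[f(x,-v)-f(x,v)]+o(t).
$$
Hence, if $(S_tf-f)/t\to g$ uniformly, then $f(\cdot,v)$ has a continuous one-sided derivative. It is therefore $C^1$, and $g=Bf$.

Thus $B$, restricted to $\{u\in C^1:u\text{ and }Bu\text{ are bounded}\}$, satisfies (G1) and (G2), and is an admissible choice of $L$. On the circle this domain is all of $C^1$.

**Condition (Mix).** On the circle, lift the process to the line, with periodic rates. In both cases of the theorem, $\lambda(x,+1)>0$ for some arbitrarily large $x$, and $\lambda(x,-1)>0$ for some arbitrarily negative $x$. On the line this holds because $U'\to\pm\infty$. On the circle the two rates differ by $U'$, so they have the same integral, which is positive because $\lambda\not\equiv0$.

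Given $y=(x,v)$ and $y'=(x',v')$, choose bounded open intervals $J_{+1}$ to the right of both $x$ and $x'$, and $J_{-1}$ to the left of both, with $\lambda(\cdot,w)>0$ on $J_w$. By (8), with positive probability the process started at $y$ makes its first switch in $J_v$, makes its second in $J_{-v}$, and returns to $J_v$ before the third. Such a path crosses $x'$ in both directions, so it visits $y'$.

The hitting time $\sigma$ of $y'$ therefore satisfies $q:=\mathbb P_y(\sigma\le r)>0$ for some $r<\infty$. By the strong Markov property, for every Borel set $A$,
$$
\int_0^{r+1}P_s(y,A)\,ds\ge\mathbb E_y\Big[\mathbf 1_{\{\sigma\le r\}}\int_\sigma^{\sigma+1}\mathbf 1_A(Y_s)\,ds\Big]=q\int_0^1P_s(y',A)\,ds .
$$
This is (Mix), with $\rho$ uniform on $[0,r+1]$, $\rho'$ uniform on $[0,1]$, and $M=(r+1)/q$.

**Condition (Ly).** On the circle take $W=1$. On the line we use an exponential weight times a factor depending on the velocity, a familiar form for such processes (compare [7]). Choose a $C^1$ function $\theta:\mathbb R\to[-1,1]$ with $\theta(x)=\operatorname{sign}x$ for $|x|\ge1$, and put
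$$
W(x,v)=e^{(U(x)-\min U)/2}\,\big(2+v\theta(x)\big)\ge1,\qquad\Psi=BW/W .
$$
For large $|x|$, the sign of $U'(x)$ is that of $x$, and so
$$
\Psi(x,v)=\begin{cases}\frac12|U'|-\frac23\big(|U'|+\gamma\big)\le-\frac16|U'|,&vx>0,\\[3pt]-\frac12|U'|+2\gamma,&vx<0.\end{cases}
$$
Thus $\Psi$ is continuous and tends to $-\infty$ as $|x|\to\infty$, which gives (Ly).

Since $W$ is bounded on compact sets, Theorem 1 now gives Theorem 2. ∎

**Remark.** The condition $\lambda\not\equiv0$ excludes only the case where $U$ is constant and $\gamma\equiv0$, and there the LDP is false. Started with $v=+1$, the process never switches, so the open set $\{\mu:\mu(v=-1)>1/2\}$ has probability zero. This set contains $\mathrm{Unif}(\mathbb T)\otimes\delta_{-1}$, where $I=0$ because $\int_{\mathbb T}\partial_x\log u\,dx=0$.

## References

1. J. Bierkens, P. Nyquist and M. C. Schlottke, Large deviations for the empirical measure of the zig-zag process, *Ann. Appl. Probab.* 31 (2021). arXiv:1912.06635.
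2. D. Blackwell, An analog of the minimax theorem for vector payoffs, *Pacific J. Math.* 6 (1956).
3. L. Daures, Large deviations for non-irreducible Markov chains on Euclidean spaces, arXiv:2604.21663 (2026).
4. M. H. A. Davis, *Markov Models and Optimization*, Chapman & Hall, 1993.
5. M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I and III, *Comm. Pure Appl. Math.* 28 (1975) and 29 (1976).
6. J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes*, American Mathematical Society, 2006.
7. J. Fontbona, H. Guérin and F. Malrieu, Long time behavior of telegraph processes under convex potentials, *Stochastic Process. Appl.* 126 (2016).
8. N. C. Jain, Large deviation lower bounds for additive functionals of Markov processes, *Ann. Probab.* 18 (1990).
9. N. Jain and N. Krylov, Large deviations for occupation times of Markov processes with $L_2$ semigroups, *Ann. Probab.* 36 (2008). arXiv:0707.4469.
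10. P. Ney and E. Nummelin, Markov additive processes II. Large deviations, *Ann. Probab.* 15 (1987).
11. *On empirical-measure large deviations for piecewise deterministic Markov processes*, preprint, arXiv:2612.11541 (2026).
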